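\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\nc}{\mathsf{nc}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\Rt}{\mathsf{R}}

\begin{document}

\title{Noncrossing partitions and an upper bound theorem for brick polytopes}
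\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceballos, Labb\'e, and Stump conjectured that multi-cluster complexes have the most facets among subword complexes on words of the same length. In the first case of this conjecture for the symmetric group, the predicted maximum is a Catalan number, attained by the associahedron. We prove this case, with its equality statement, for all irreducible sorting networks. In fact we bound each entry of the $h$-vector by a Narayana number, so the associahedron has the most faces of every dimension among brick polytopes of minimal irreducible networks. The proof constructs an injection from the facets of any root-independent subword complex, in any finite Coxeter group, to an interval in absolute order. This extends Reading's bijection from clusters to noncrossing partitions.
\end{abstract}

\setcounter{tocdepth}{2}
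\tableofcontents

\section{Introduction}

This article concerns an extremal problem for reduced words: how often can the longest element of a Coxeter group be spelled by a reduced subword of a word of given length?

Let $W$ be an irreducible finite Coxeter group of rank $r$, whose longest element $w_0$ has length $N$. The complements of the reduced subwords for $w_0$ in a word $Q$ are the facets of a simplicial complex $\Delta(Q)$, called a \emph{subword complex}. These objects were introduced by Knutson and Miller \cite{KM}. When $W=S_n$, one can draw $Q$ as a \emph{sorting network} on $n$ levels, and the facets of $\Delta(Q)$ become the pseudoline arrangements supported by the network \cite{PP,PSa}. At each letter of $Q$ two pseudolines either cross or touch, and the letters where they touch are the \emph{contacts} of the arrangement.

The best known examples come from Coxeter elements. Let $\mathbf c$ be a word listing each simple generator once, and let $\mathbf w_0(\mathbf c)$ be the leftmost reduced subword for $w_0$ in $\mathbf c\mathbf c\mathbf c\cdots$. Ceballos, Labb\'e, and Stump \cite{CLS} showed that $\Delta(\mathbf c\,\mathbf w_0(\mathbf c))$ is the cluster complex of $W$. They named $\Delta(\mathbf c^k\mathbf w_0(\mathbf c))$ the \emph{multi-cluster complex} and proposed the following.

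\begin{conjecture*}[{\cite[\S9]{CLS}}]
If $Q$ has $N+kr$ letters, then $\Delta(Q)$ has no more facets than the multi-cluster complex. Equality holds only if $Q$ is $\mathbf c^k\mathbf w_0(\mathbf c)$, up to commutations, for some $\mathbf c$.
\end{conjecture*}

We consider the case $k=1$. For $W=S_n$, it predicts that a network with $\binom n2+n-1$ letters supports at most $C_n=\frac{1}{n+1}\binom{2n}{n}$ arrangements, which is the number of triangulations of a convex $(n+2)$-gon.

Following Pilaud and Santos \cite{PSa}, call a network \emph{irreducible} if the contacts of one (equivalently, each) of its arrangements join the $n$ pseudolines into a connected graph. An irreducible network has at least $\binom n2+n-1$ letters, and it is \emph{minimal} if it has exactly this many. Pilaud and Santos proved that the complex $\Delta(Q)$ of a minimal irreducible network is dual to a simple polytope of dimension $n-1$, its \emph{brick polytope}. Cubes and associahedra both arise in this way. Our main result shows that the associahedra are extremal.

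\begin{theorem*}[Theorem~\ref{typeA-thm}]
A minimal irreducible network $Q$ on $n$ levels supports at most $C_n$ pseudoline arrangements, with equality if and only if $Q$ is some $\mathbf c\,\mathbf w_0(\mathbf c)$ up to commutations. Moreover, the brick polytope of $Q$ has at most as many faces of each dimension as the associahedron.
\end{theorem*}

This is a consequence of a statement that holds in all finite types. Each contact of a facet $I$ determines a root, and $Q$ is \emph{root-independent} if these roots are linearly independent. Define $\nc(I)$ to be the product of the reflections in those roots that are negative. Also define $c(Q)$ to be the product of all letters of $Q$, multiplied on the right by $w_0$.

\begin{theorem*}[Theorem~\ref{inj-thm}]
If $Q$ is root-independent, then $\nc$ is an injection from the facets of $\Delta(Q)$ to the interval $[1,c(Q)]$ in absolute order. The $h$-vector of $\Delta(Q)$ counts the elements of the image by rank.
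\end{theorem*}

For the words $\mathbf c\,\mathbf w_0(\mathbf c)$ this map is not new. It is Reading's bijection to noncrossing partitions \cite{Reading}, which Pilaud and Stump \cite{PSt} translated into the language of subwords; see also \cite{ABMW} for the resulting description of the $h$-vector. Our contribution is to show that injectivity needs no assumption on the word beyond root independence. The main tool is a description of the local cones of brick polytopes from \cite{PSt}, later extended by Jahn and Stump \cite{JS}. We include a short proof of the form that we use. To handle the case of equality, we apply this tool to all cyclic rotations of $Q$ at once.

We do not prove the conjecture of Ceballos, Labb\'e, and Stump in full, even for $k=1$. In type A, the words that we leave out are the reducible networks. We settle these only for $n\le 6$ (Corollary~\ref{small-cor}). In the other types we prove the case $k=1$ for root-independent words such that $c(Q)$ is a Coxeter element (Theorem~\ref{cox-thm}). We make no claims about $k\geq 2$.

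Section~\ref{prelim-sect} reviews background material and ends with the precise statements of our results. Section~\ref{flip-sect} develops the properties of flips that we need. Section~\ref{proofs-sect} contains the proofs of the main theorems and some open problems.

\section{Preliminaries}\label{prelim-sect}

Write $[m]=\{1,2,\dots,m\}$. Throughout, $(W,S)$ is an irreducible finite Coxeter system of rank $r$, acting on the Euclidean space $V$ of its geometric representation \cite{Humphreys}. Let $\Phi=\Phi^+\sqcup-\Phi^+$ be the root system, with simple roots $\alpha_s$ for $s\in S$, and set $N=|\Phi^+|$. The reflection in a root $\beta$ is denoted $t_\beta$. We fix a vector $\rho\in V$ with $\langle\rho,\alpha_s\rangle>0$ for all $s\in S$.

\subsection{Noncrossing partitions}

The \emph{absolute length} $\ell_T(w)$ of $w\in W$ is the least number of reflections with product $w$. The \emph{absolute order} on $W$ has $x\le y$ when $\ell_T(x)+\ell_T(x^{-1}y)=\ell_T(y)$, and we refer to $\ell_T(x)$ as the \emph{rank} of $x$. Let $\Mov(w)$ be the image of $w-1$ acting on $V$.

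\begin{lemma}[{\cite{Carter}; see \cite[\S2.4]{Armstrong}}]\label{carter-lem}
If the roots $\beta_1,\dots,\beta_d$ are linearly independent, then $w=t_{\beta_1}\cdots t_{\beta_d}$ has $\ell_T(w)=d$, and $\Mov(w)$ is the span of $\beta_1,\dots,\beta_d$.
\end{lemma}

A \emph{standard Coxeter element} is a product of the elements of $S$ in some order, and a \emph{Coxeter element} is any conjugate of such a product. If $c$ is a Coxeter element, then $[1,c]$ is the lattice of \emph{noncrossing partitions} of $W$. It contains all $N$ reflections. Its size $\Cat(W)$ and the number $\Nar_i(W)$ of its elements of rank $i$ do not depend on $c$ \cite[Chapter 2]{Armstrong}.

When $W=S_n$, we have $r=n-1$, and $\ell_T(w)$ is $n$ minus the number of cycles of $w$. The Coxeter elements are the $n$-cycles, which are exactly the elements of rank $n-1$. If $c\in S_n$ has cycles of sizes $n_1,\dots,n_p$, then $[1,c]$ is isomorphic to the product of the lattices of noncrossing set partitions of $[n_1],\dots,[n_p]$ \cite{Biane}. In particular
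\[
\Cat(S_n)=C_n\qquad\text{and}\qquad \Nar_i(S_n)=\frac1n\binom ni\binom n{i+1}.
\]

\subsection{Subword complexes}

Let $Q=q_1q_2\cdots q_m$ be a word with letters in $S$ and let $w\in W$.

\begin{definition}[\cite{KM}]
The \emph{subword complex} $\Delta(Q,w)$ consists of the sets $F\subseteq[m]$ such that the letters of $Q$ in positions outside $F$ contain a reduced word for $w$ as a subword. We set $\Delta(Q)=\Delta(Q,w_0)$.
\end{definition}

We always assume that these complexes have at least one facet. All facets of $\Delta(Q)$ have size $d=m-N$. The \emph{$h$-vector} of $\Delta(Q)$ is defined by
\begin{equation}\label{h-eq}
\sum_{F\in\Delta(Q)}z^{|F|}=\sum_{i=0}^d h_i\,z^i(1+z)^{d-i}.
\end{equation}
Thus $\Delta(Q)$ has $h_0+\dots+h_d$ facets and $d+h_1$ vertices. A position $k\in[m]$ need not be a vertex, since it may belong to no facet.

\begin{definition}[\cite{CLS,PSt}]
Let $I$ be a facet of $\Delta(Q,w)$. For $k\in[m+1]$, let $u^I_k$ be the product, from left to right, of the letters $q_j$ with $j<k$ and $j\notin I$. For $k\in[m]$ define
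\[
\rt(I,k)=u^I_k(\alpha_{q_k})\in\Phi.
\]
The \emph{root configuration} of $I$ is the list $\Rt(I)=(\rt(I,i))_{i\in I}$. We call $\Delta(Q,w)$ \emph{root-independent} if $\Rt(I)$ is linearly independent for some facet $I$. When $w=w_0$ we apply the same term to $Q$.
\end{definition}

In type A, we have $\rt(I,k)=e_a-e_b$, where $a$ and $b$ are the pseudolines that meet at the letter $q_k$. So $\Rt(I)$ lists the edges of the contact graph, and it is independent exactly when this graph is a forest. The minimal irreducible networks are therefore the root-independent words with $d=n-1$. For these words, the faces of $\Delta(Q)$ of size $j$ correspond to the faces of the brick polytope of codimension $j$ \cite{PSa,PSt}.

A \emph{cluster word} is a word obtained from some $\mathbf c\,\mathbf w_0(\mathbf c)$ by interchanging adjacent commuting letters. Let $\psi(s)=w_0sw_0$ for $s\in S$, and apply $\psi$ to words letter by letter. We use the following results of Ceballos, Labb\'e, and Stump.

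\begin{theorem}[{\cite[Theorems 2.2 and 2.7]{CLS}}]\label{cls-thm}
Suppose $Q$ has $N+r$ letters and contains a reduced word for $w_0$.
\begin{enumerate}
\item[(a)] If $Q$ is a cluster word, then $\Delta(Q)$ is isomorphic to the cluster complex of $W$, which has $N+r$ vertices and $\Cat(W)$ facets.
\item[(b)] $Q$ is a cluster word if and only if, for all $s,t\in S$ with $st\ne ts$, the occurrences of $s$ and $t$ alternate in the concatenation $Q\,\psi(Q)$.
\end{enumerate}
\end{theorem}

The cluster complex of $S_n$ is dual to the associahedron of dimension $n-1$.

\subsection{Main results}\label{main-sect}

A \emph{descent} of a facet $I$ of $\Delta(Q)$ is a position $i\in I$ such that $\rt(I,i)$ is a negative root. Let $\Des(I)$ be the set of descents.

\begin{definition}
If $\Des(I)=\{i_1<\dots<i_p\}$, then let
\[
\nc(I)=t_{\rt(I,i_1)}\cdots t_{\rt(I,i_p)}\in W.
\]
Also let $c(Q)=q_1q_2\cdots q_m\cdot w_0\in W$.
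\end{definition}

\begin{theorem}\label{inj-thm}
Suppose $Q$ is root-independent. Then $c(Q)$ has rank $d$, and $\nc$ is an injective map from the facets of $\Delta(Q)$ to $[1,c(Q)]$. Exactly $h_i$ elements of its image have rank $i$.
\end{theorem}

\begin{example}
Let $W=S_3$, write $i$ for the letter $s_i$, and let $\theta=\alpha_1+\alpha_2$. The cluster word $Q=12121$ has $c(Q)=s_1s_2$, and $\nc$ is a bijection onto $[1,c(Q)]$:
\[
\begin{array}{c|ccccc}
I & \{1,2\} & \{2,3\} & \{3,4\} & \{1,5\} & \{4,5\}\\ \hline
\Rt(I) & (\alpha_1,\alpha_2) & (\theta,-\alpha_1) & (\alpha_2,-\theta) & (\alpha_1,-\alpha_2) & (-\alpha_1,-\alpha_2)\\
\nc(I) & 1 & s_1 & s_1s_2s_1 & s_2 & s_1s_2
\end{array}
\]
The word $Q=11221$ has $c(Q)=s_2s_1$. Its four facets have root configurations $(\pm\alpha_1,\pm\theta)$, and the image of $\nc$ omits $s_2$.
\end{example}

\begin{remark}
Independence is necessary. For $W=S_2$ and $Q=111$, the three facets have root configurations $(\alpha_1,\alpha_1)$, $(\alpha_1,-\alpha_1)$, and $(-\alpha_1,-\alpha_1)$, so $\nc$ is not injective.
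\end{remark}

Our second result recognizes cluster words from the number of vertices alone. It requires no independence hypothesis.

\begin{theorem}\label{vertex-thm}
Suppose $Q$ has $N+r$ letters. Then every position of $Q$ is a vertex of $\Delta(Q)$ if and only if $Q$ is a cluster word.
\end{theorem}

Together, these two theorems give the following upper bounds.

\begin{theorem}\label{cox-thm}
Suppose $Q$ is root-independent and $c(Q)$ is a Coxeter element. Then $h_i\le\Nar_i(W)$ for all $i$. Hence $\Delta(Q)$ has at most $\Cat(W)$ facets, and equality holds if and only if $Q$ is a cluster word.
\end{theorem}

\begin{theorem}\label{typeA-thm}
Let $Q$ be a minimal irreducible network on $n$ levels. Then:
\begin{enumerate}
\item[(a)] One has $h_i\le\frac1n\binom ni\binom n{i+1}$ for all $i$.
\item[(b)] The complex $\Delta(Q)$ has at most $C_n$ facets, with equality if and only if $Q$ is a cluster word.
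\item[(c)] For each $j$, the brick polytope of $Q$ has at most as many $j$-dimensional faces as the associahedron of dimension $n-1$.
\end{enumerate}
\end{theorem}

The bound on facets extends to arbitrary permutations, in a form that does not involve $n$.

\begin{corollary}\label{any-cor}
Let $w\in S_n$. If $\Delta(Q,w)$ is root-independent and its facets have size $d$, then it has at most $C_{d+1}$ facets.
\end{corollary}

For small $n$ we can also treat the reducible networks.

\begin{corollary}\label{small-cor}
The case $k=1$ of the conjecture of Ceballos, Labb\'e, and Stump, including the equality statement, holds for all words when $W=S_n$ and $n\le6$.
\end{corollary}

\section{Flips and cones}\label{flip-sect}

In this section $Q=q_1\cdots q_m$ is any word containing a reduced word for $w_0$, and ``facet'' means a facet of $\Delta(Q)$. Most of the material is known from \cite{CLS,KM,PSt}. We give proofs because our arguments depend on the exact signs.

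\subsection{Flips}

Let $I$ be a facet. The letters outside $I$ form a reduced word for $w_0$, so $j\mapsto\rt(I,j)$ is a bijection $[m]\setminus I\to\Phi^+$. Moreover, if $j\notin I$ and $\gamma=\rt(I,j)$, then
\begin{equation}\label{sign-eq}
(u^I_k)^{-1}(\gamma)\text{ is positive for }k\le j\text{ and negative for }k>j.
\end{equation}
Given $i\in I$, let $j\notin I$ be the unique position with $\rt(I,j)=\pm\rt(I,i)$. The \emph{flip} of $I$ at $i$ is the set $J=(I\setminus\{i\})\cup\{j\}$.

\begin{lemma}[{\cite[\S3]{CLS}}]\label{flip-lem}
Keep this notation and let $\beta=\rt(I,i)$.
\begin{enumerate}
\item[(a)] One has $j<i$ if and only if $i\in\Des(I)$.
\item[(b)] The set $J$ is a facet. One has $u^J_k=t_\beta u^I_k$ if $\min(i,j)<k\le\max(i,j)$, and $u^J_k=u^I_k$ otherwise.
\item[(c)] One has $\rt(J,j)=-\beta$, and the flip of $J$ at $j$ is $I$. Each other entry of $\Rt(J)$ is the corresponding entry of $\Rt(I)$ or its image under $t_\beta$.
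\item[(d)] For all $k$ one has $u^J_k\rho=u^I_k\rho-a_k\beta$ with $a_k\ge0$, and some $a_k$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(u^I_i)^{-1}(\beta)$ is a simple root, part (a) follows from \eqref{sign-eq}. We have $u^I_iq_i=t_\beta u^I_i$ and $u^I_jq_j=t_\beta u^I_j$. So changing the status of either position $i$ or $j$ multiplies all later partial products on the left by $t_\beta$. This gives the formula in (b). In particular the $N$ letters outside $J$ have product $w_0$, so $J$ is a facet. Part (c) follows from this formula. Finally, \eqref{sign-eq} shows that $\langle u^I_k\rho,\beta\rangle>0$ whenever $\min(i,j)<k\le\max(i,j)$, which implies (d).
\end{proof}

To compare two facets that are not related by a flip, we look at the last place where they differ.

\begin{lemma}\label{last-lem}
Let $I$ and $J$ be distinct facets, and suppose the largest element $k$ of their symmetric difference belongs to $I$. Set $\beta=\rt(J,k)\in\Phi^+$. Then $\rt(I,k)=-\beta$, so $k\in\Des(I)$. Moreover, $u^J_k\rho-u^I_k\rho$ is a positive multiple of $\beta$.
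\end{lemma}

\begin{proof}
The two reduced subwords agree after position $k$ and have the same product, so $u^I_{k+1}=u^J_{k+1}$. Call this element $v$ and let $s=q_k$. Then $u^I_k=v$ and $u^J_k=vs$. Hence $\beta=-v(\alpha_s)=-\rt(I,k)$, and $v(s\rho-\rho)$ is a positive multiple of $-v(\alpha_s)$.
\end{proof}

\begin{lemma}\label{partition-lem}
For each face $F\in\Delta(Q)$ there is a unique facet $I$ with $\Des(I)\subseteq F\subseteq I$. Consequently, $h_i$ is the number of facets with $i$ descents.
\end{lemma}

\begin{proof}
Start with any facet containing $F$ and repeatedly flip at descents outside $F$. Each flip lowers the sum of the elements of the facet, so the process stops at a facet with the desired property. If there were two such facets, then by Lemma~\ref{last-lem} one of them would have a descent not belonging to the other. This is impossible, as that descent lies in $F$. The last claim follows by comparing with \eqref{h-eq}.
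\end{proof}

Taking $F=\varnothing$ shows that there is a unique facet $G$ with no descents, and that every facet is connected to $G$ by flips. By Lemma~\ref{flip-lem}(c), the span of $\Rt(I)$ is the same for all facets $I$. We denote it by $U(Q)$. In particular, if $Q$ is root-independent then every facet has a linearly independent root configuration.

\begin{lemma}\label{one-lem}
If a facet $I$ has $\Des(I)=\{k\}$, then $k\notin G$ and $k$ is the largest element of the symmetric difference of $I$ and $G$. Distinct facets with one descent have distinct descents. Finally, $h_1\le|\Phi^+\cap U(Q)|$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{last-lem}, since $G$ has no descents. The second is Lemma~\ref{partition-lem} with $F=\{k\}$. Thus $I\mapsto\rt(G,k)=-\rt(I,k)$ is an injective map from facets with one descent to $\Phi^+\cap U(Q)$.
\end{proof}

\subsection{Cones}

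Write $\cone\Rt(J)$ for the set of nonnegative linear combinations of the entries of $\Rt(J)$. The next two statements are essentially due to Pilaud and Stump \cite{PSt}; compare \cite{JS}.

\begin{lemma}\label{chamber-lem}
Suppose $Q$ is root-independent. For each $y\in W$, exactly one facet $I$ has all entries of $\Rt(I)$ in $y\Phi^+$.
\end{lemma}

\begin{proof}
This holds when $y=1$, so it suffices to check that the number of such facets is the same for $y$ and $ys$, where $s\in S$. Let $\beta=y(\alpha_s)$ and $\Psi=y\Phi^+\setminus\{\beta\}$. Then $ys\Phi^+=\Psi\cup\{-\beta\}$ and $t_\beta\Psi=\Psi$. The facets with all roots in $\Psi$ are counted for both $y$ and $ys$. By independence, any other facet counted for $y$ has exactly one root equal to $\beta$, and any other facet counted for $ys$ has exactly one root equal to $-\beta$. By Lemma~\ref{flip-lem}(c), flipping at this root is a bijection between these two sets of facets.
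\end{proof}

\begin{proposition}\label{cone-prop}
Suppose $Q$ is root-independent. Then $u^J_k\rho-u^I_k\rho\in\cone\Rt(J)$ for all facets $I$ and $J$ and all $k\in[m+1]$.
\end{proposition}

\begin{proof}
Let $f$ be a linear functional on $V$ that is positive on $\Rt(J)$ and nonzero on every root. The roots on which $f$ is positive form a set $y\Phi^+$ for some $y\in W$. Starting from $I$, repeatedly flip at a position whose root $\beta$ has $f(\beta)<0$. By Lemma~\ref{flip-lem}(d), each such flip weakly increases all of the numbers $f(u_k\rho)$ and strictly increases their sum. The process therefore stops, and by Lemma~\ref{chamber-lem} it stops at $J$. Hence $f(u^J_k\rho-u^I_k\rho)\ge0$.

Since $\Rt(J)$ is independent, the functionals $f$ of this kind are dense in the dual cone of $\cone\Rt(J)$. The result follows by duality.
\end{proof}

Combining this with Lemma~\ref{last-lem} gives the statement that drives both of our main proofs.

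\begin{corollary}\label{key-cor}
Suppose $Q$ is root-independent and $I$, $J$, $k$, $\beta$ are as in Lemma~\ref{last-lem}. Then $\beta\in\cone\Rt(J)$.
\end{corollary}

\subsection{Rotation}

The \emph{rotation} of $Q$ is the word $Q'=q_2\cdots q_m\psi(q_1)$.

\begin{lemma}[{\cite[\S3]{CLS}}]\label{rot-lem}
The map sending $1\mapsto m$ and $k\mapsto k-1$ for $k>1$ is an isomorphism $\Delta(Q)\to\Delta(Q')$. Moreover, $c(Q')=q_1\,c(Q)\,q_1$.
\end{lemma}

\begin{proof}
Both claims follow from the identity $q_1w_0=w_0\psi(q_1)$. For the first, note that an element $x\in W$ has $q_1x=w_0$ if and only if $x\,\psi(q_1)=w_0$.
\end{proof}

\section{Proofs of the main results}\label{proofs-sect}

\subsection{The injection}

Let $I=\{i_1<\dots<i_d\}$ be a facet of $\Delta(Q)$. Since $u^I_iq_i=t_{\rt(I,i)}u^I_i$, we can move the letters in positions $i_1,\dots,i_d$ to the front of the product $q_1\cdots q_m$, one at a time. The remaining letters multiply to $w_0$, so we recover the identity
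\begin{equation}\label{c-eq}
c(Q)=t_{\rt(I,i_1)}\,t_{\rt(I,i_2)}\cdots t_{\rt(I,i_d)}
\end{equation}
used in \cite{CLS,PSt}. The point is that the left side does not depend on $I$.

\begin{proof}[Proof of Theorem~\ref{inj-thm}]
Let $X(I)$ be the span of the roots $\rt(I,i)$ for $i\in\Des(I)$. By Lemma~\ref{carter-lem} and \eqref{c-eq}, the element $c(Q)$ has rank $d$. Likewise, $\nc(I)$ has rank $|\Des(I)|$ and $\Mov(\nc(I))=X(I)$.

In \eqref{c-eq}, move the factors indexed by descents to the front without changing their order, conjugating the other factors as they are passed. This expresses $\nc(I)^{-1}c(Q)$ as a product of $d-|\Des(I)|$ reflections. Hence $\nc(I)\in[1,c(Q)]$. The claim about $h_i$ will follow from Lemma~\ref{partition-lem} once we know that $\nc$ is injective.

Suppose $I\ne J$ but $\nc(I)=\nc(J)$, so that $X(I)=X(J)$. Let $k$ be the largest element of the symmetric difference of $I$ and $J$. We may assume that $k\in I$. By Lemma~\ref{last-lem}, the positive root $\beta=\rt(J,k)$ lies in $X(I)$, and hence in $X(J)$. On the other hand, Corollary~\ref{key-cor} lets us write
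\[
\beta=\sum_{j\in J}a_j\,\rt(J,j)\qquad\text{with all }a_j\ge0.
\]
Because $\Rt(J)$ is linearly independent and $\beta\in X(J)$, we must have $a_j=0$ for all $j\notin\Des(J)$. Thus $\beta$ is a nonnegative linear combination of negative roots. This contradicts $\beta\in\Phi^+$.
\end{proof}

\subsection{Recognizing cluster words}

\begin{lemma}\label{initial-lem}
Suppose $Q$ has $N+r$ letters and every position is a vertex of $\Delta(Q)$. Then $c(Q)$ is a standard Coxeter element, and it has a reduced word beginning with $q_1$.
\end{lemma}

\begin{proof}
Here $d=r$ and $h_1=N$. By Lemma~\ref{one-lem} we have $\Phi^+\subseteq U(Q)$, so $Q$ is root-independent. The same lemma shows that each of the $N$ positions $k\notin G$ is the unique descent of some facet $I$, and that $k$ is the last position where $I$ and $G$ differ. Applying Corollary~\ref{key-cor} with $J=G$ gives $\rt(G,k)\in\cone\Rt(G)$ for all $k\notin G$. In other words, $\Phi^+\subseteq\cone\Rt(G)$.

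The entries of $\Rt(G)$ are positive roots, and each simple root spans an extreme ray of the cone generated by $\Phi^+$. So every simple root occurs in $\Rt(G)$. As this list has $r$ entries, it is an ordering of the simple roots. Hence \eqref{c-eq}, applied to $G$, writes $c(Q)$ as a product of the elements of $S$.

Finally, $\rt(I,1)=\alpha_{q_1}$ for all facets $I$, so the position $1$ is never a descent. Since every position outside $G$ is a descent of some facet, we have $1\in G$. The first factor in our product is therefore $q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertex-thm}]
One direction is Theorem~\ref{cls-thm}(a). For the other, assume that every position is a vertex. By Lemma~\ref{rot-lem}, the same holds for each iterated rotation of $Q$.

Write $Q\,\psi(Q)=p_1p_2\cdots p_{2m}$. The word obtained by rotating $Q$ exactly $k-1$ times begins with $p_k$. Let $c_k$ be the value of $c(\cdot)$ on this word. By Lemmas~\ref{rot-lem} and \ref{initial-lem}, each $c_k$ is a standard Coxeter element with a reduced word beginning with $p_k$, and $c_{k+1}=p_kc_kp_k$. A reduced word for $c_{k+1}$ is therefore obtained from one for $c_k$ by moving the letter $p_k$ from the front to the end.

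Fix $s,t\in S$ with $st\ne ts$. These letters appear in the same relative order in all reduced words for $c_k$. This order is reversed in $c_{k+1}$ precisely when $p_k\in\{s,t\}$, and in that case $p_k$ is the earlier of the two letters in $c_k$. It follows that $s$ and $t$ alternate in $Q\,\psi(Q)$. So $Q$ is a cluster word by Theorem~\ref{cls-thm}(b).
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{cox-thm}]
A Coxeter element has rank $r$, so $d=r$ by Theorem~\ref{inj-thm}. The same theorem gives $h_i\le\Nar_i(W)$, and summing over $i$ bounds the number of facets by $\Cat(W)$. If equality holds, then $h_1=\Nar_1(W)=N$. In this case $\Delta(Q)$ has $N+r$ vertices, so $Q$ is a cluster word by Theorem~\ref{vertex-thm}. The converse is Theorem~\ref{cls-thm}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeA-thm}]
The word $Q$ is root-independent with $d=n-1$, so $c(Q)$ has rank $n-1$ by Theorem~\ref{inj-thm}. Thus $c(Q)$ is an $n$-cycle, and parts (a) and (b) follow from Theorem~\ref{cox-thm}.

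The word $\mathbf c\,\mathbf w_0(\mathbf c)$ is itself minimal and irreducible, since the roots of its facet $[n-1]$ are the simple roots. It has $C_n$ facets, so it attains equality in (a) for every $i$. By \eqref{h-eq}, the number of faces of $\Delta(Q)$ of size $j$ is $\sum_{i\le j}\binom{n-1-i}{j-i}h_i$. These coefficients are nonnegative, so (c) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{any-cor}]
Form $\tilde Q$ by appending a reduced word for $w^{-1}w_0$ to $Q$. Each facet of $\Delta(Q,w)$ is a facet of $\Delta(\tilde Q)$ with the same root configuration, so $\tilde Q$ is root-independent. By Theorem~\ref{inj-thm}, the number of facets of $\Delta(Q,w)$ is at most $C_{n_1}\cdots C_{n_p}$, where $n_1,\dots,n_p$ are the sizes of the cycles of $c(\tilde Q)$. These sizes satisfy $\sum_j(n_j-1)=d$.

It remains to note that $C_aC_b\le C_{a+b-1}$ for all $a,b\ge1$. Indeed, a triangulated $(a+2)$-gon and a triangulated $(b+2)$-gon cannot both be recovered from a smaller polygon by gluing edges, so we argue with partitions instead. Given noncrossing partitions of $\{1,\dots,a\}$ and $\{a,\dots,a+b-1\}$, merge the two blocks containing $a$. The result is a noncrossing partition of $[a+b-1]$, and it restricts to the two given ones. Applying the inequality repeatedly gives $C_{n_1}\cdots C_{n_p}\le C_{d+1}$.
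\end{proof}

\begin{proof}[Proof of Corollary~\ref{small-cor}]
We show by induction on $d\le5$ that, in every symmetric group, a complex $\Delta(Q)$ with facets of size $d$ has at most $C_{d+1}$ facets, and strictly fewer if $Q$ is not root-independent. Taking $d=n-1$ and using Theorem~\ref{typeA-thm}(b) then gives the result.

By Corollary~\ref{any-cor} we may assume that $Q$ is not root-independent, so that $d\ge2$ and $\dim U(Q)\le d-1$. A subspace of dimension $d-1$ contains at most $\binom d2$ positive roots of type A. Hence $\Delta(Q)$ has at most $d+\binom d2$ vertices by Lemma~\ref{one-lem}. The link of a vertex is the subword complex of the word obtained by deleting that position, so it has at most $C_d$ facets by induction. Counting pairs consisting of a facet and one of its vertices, we find that $\Delta(Q)$ has at most
\[
\tfrac1d\Bigl(d+\tbinom d2\Bigr)C_d=\tfrac{d+1}{2}\,C_d
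\]
facets. For $d=2,3,4,5$ this bound is $3$, $10$, $35$, $126$, while $C_{d+1}$ is $5$, $14$, $42$, $132$.
\end{proof}

\subsection{Open problems}

The argument just given fails when $d=6$, where it produces the bound $462>C_7=429$. A positive answer to the following question, with strict inequality for dependent words, would complete the case $k=1$ in type A.

\begin{problem}
Does Corollary~\ref{any-cor} hold without the assumption of root independence?
\end{problem}

Outside type A, an element of full rank need not be a Coxeter element. Theorem~\ref{inj-thm} still applies, but the interval $[1,c(Q)]$ is then no longer the lattice of noncrossing partitions.

\begin{problem}
Does Theorem~\ref{cox-thm} hold for all root-independent words with $N+r$ letters?
\end{problem}

Finally, an answer to the next problem would give a formula for the $h$-vector of the brick polytope of every root-independent word.

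\begin{problem}
Describe the image of $\nc$ directly in terms of $Q$.
\end{problem}

\end{document}
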